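\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\GEV}{{\rm GeV}}
\newcommand{\TEV}{{\rm TeV}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\begin{document}
\baselineskip 0.7cm

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large \bf Bulk U(1) Messenger without a Coincidence of Scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
In the bulk U(1) messenger model, the $\mu$ term and the gauge-mediated
masses are comparable only if the bulk gauge coupling is matched to the
supersymmetry-breaking scale, $\alpha_{\rm bulk}\simeq 5\times10^{-4}$.
We remove this requirement while keeping the brane separation.
If the radion is the Green--Schwarz field of U(1)$_{\rm bulk}$ and is
stabilized by a bulk SU($N$) gaugino condensate, the vacuum equations give
$\Lambda_{\rm mess}\simeq 6N\ln(M_*/m_{3/2})\,m_{3/2}$ for minimal kinetic
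terms. Equivalently, the gaugino masses are
$M_a\simeq 3(g_a^2/g_N^2)\,m_{3/2}$, with no loop factor.
General kinetic terms change this by a single explicit factor.
The ratio $M_a/m_{3/2}$ is independent of $\alpha_{\rm bulk}$ and depends
only logarithmically on the supersymmetry-breaking scale.
The soft terms have no physical CP phase, and the compactification length
is fixed dynamically, typically at $L^{-1}\simeq10^{16}~\GEV$.
\end{abstract}
\end{titlepage}

Gauge mediation of supersymmetry (SUSY) breaking \cite{GMSB} explains the
absence of large flavor-changing neutral currents (FCNC's), but not the
size of the Higgs mass $\mu$. Supergravity gives $\mu\sim m_{3/2}$
\cite{GM}, but it generically also gives flavor-violating scalar masses of
that size. These are absent if the hidden and observable sectors are
separated in the conformal frame \cite{IKYY}, as happens when they live on
different branes \cite{RS,LS}.

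Nomura and Yanagida \cite{NY} combined the two virtues by letting a bulk
U(1) gauge multiplet carry SUSY breaking to a messenger sector on the
observable brane. The transmission is radiative. Up to a logarithm, their
effective messenger scale obeys
\begin{equation}
 \frac{\Lambda_{\rm mess}}{m_{3/2}}\sim
 \frac{\alpha_{\rm bulk}\,\lambda^{3/2}k_E}{(4\pi)^3}
 \left(\frac{M_G}{m_{3/2}}\right)^{1/2},
\label{old}
\end{equation}
where $\lambda$ and $k_E$ are Yukawa couplings and
$M_G\simeq2.4\times10^{18}~\GEV$. The soft masses are comparable to $\mu$
only if this ratio is an inverse loop factor. That condition selects
$\alpha_{\rm bulk}\simeq5\times10^{-4}$, from which the compactification
length $L$ is inferred. No dynamics enforces the condition, so the $\mu$
problem survives as a coincidence between $\alpha_{\rm bulk}$ and
$(m_{3/2}/M_G)^{1/2}$.

To our knowledge, later models of sequestered gauge mediation also take
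$\Lambda_{\rm mess}/m_{3/2}$ as an input \cite{later}. For example, the
recent five-dimensional model of Ref.~\cite{TYZ} has real gaugino masses
and a stabilized radion. There the ratio is set by the choice of a cutoff,
$m_{3/2}$ is about $100~\TEV$, and the Higgs mass parameters are adjusted
separately. A ratio of the desired size does arise in the four-dimensional
anomalous U(1) models of Dudas {\it et al.} \cite{DMPR}. Their messengers,
however, couple directly to the SUSY-breaking field. The sectors are not
separated, and gravity mediation competes with gauge mediation.

In this letter we construct a bulk U(1) messenger model in which the brane
separation is kept and the ratio is an output. We let the radion cancel
the mixed anomaly between U(1)$_{\rm bulk}$ and a bulk SU($N$) whose
gaugino condensate stabilizes the radius. We show that
\begin{equation}
 \Lambda_{\rm mess}=12\,\eta\,N\ell\;m_{3/2}\,\bigl[1+O(1/\ell)\bigr],
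 \qquad
 \ell\equiv\frac{8\pi^2}{Ng_N^2}\simeq\ln\frac{M_*}{m_{3/2}} .
\label{main}
\end{equation}
Here $g_N$ is the four-dimensional holomorphic SU($N$) coupling and $M_*$
is the five-dimensional Planck scale. The number $\eta$ is a logarithmic
derivative of the hidden-brane kinetic terms, equal to $1/2$ when they are
minimal. The loop factor of gauge mediation cancels against that of the
anomaly, and the gaugino masses become
\begin{equation}
 |M_a|\simeq 6\eta\,\frac{g_a^2}{g_N^2}\,m_{3/2}.
\label{main2}
\end{equation}
We also show that the gaugino masses and the Higgs $B$ parameter have a
common phase. As in Ref.~\cite{NY}, we assume the separated form of the
tree-level action, no bare $\mu$ term, and a constant superpotential tuned
to cancel the vacuum energy.

The separate ingredients are known. Mediation by a U(1) $D$ term goes back
to Refs.~\cite{GMSB,anom}. Our hidden sector is a brane version of the
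Fayet--Iliopoulos uplift of Ref.~\cite{DMPR}, with the radius stabilized as
in Refs.~\cite{LS,KKLT}. That $\ln(M_G/m_{3/2})$ can offset a loop factor
is familiar from mirage mediation \cite{mirage}. The messenger sector uses
the $F$-term seesaw of Refs.~\cite{CJOY,IS}, where it was applied to a
U(1) with standard-model anomalies; see also Ref.~\cite{Kitano}. What is
new is to connect these sectors only through the bulk. Then the two inputs
of the seesaw are both fixed by the radion equations, which gives
Eqs.~(\ref{main}) and (\ref{main2}) with no tree-level squark, slepton or
gaugino masses.

We begin with the dynamical SUSY breaking (DSB) sector. A field of
U(1)$_{\rm bulk}$ charge $q$ has the kinetic term
$\Phi^\dagger e^{qV}\Phi$, and a gauge transformation acts as
$\Phi\to e^{-q\omega}\Phi$, $V\to V+\omega+\omega^\dagger$. We take the
SU(2) model \cite{IYIT} used in Ref.~\cite{NY}, with its usual $R$
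symmetry, and add two doublets $Q_{5,6}$ and a singlet $\phi$. The charges
and the superpotential are
\begin{gather}
 Q_{1,\ldots,4}\,(-\tfrac14),\qquad Q_{5,6}\,(+\tfrac12),\qquad
 Z,Z^a\,(+\tfrac12),\qquad \phi\,(-1),\nonumber\\
 W_{\rm tree}=\lambda Z(QQ)+\lambda_ZZ^a(QQ)_a+h\,\phi\,Q_5Q_6 .
\end{gather}
The mesons $(QQ)$ and $(QQ)_a$ of $Q_{1,\ldots,4}$ form a singlet and a
${\bf 5}$ of the flavor SP(4). The field $\phi$ will have a large
expectation value, so $Q_{5,6}$ decouple, and scale matching gives
$\Lambda^4\propto\phi$ for the low-energy SU(2) scale. For
$\lambda_Z>\lambda$ the effective superpotential is
$\lambda\Lambda^2Z/(4\pi)^2$ \cite{NY}, that is,
\begin{equation}
 W_{\rm DSB}=\kappa\,\phi^{1/2}Z ,
\end{equation}
with a dynamically small constant $\kappa$. For perturbative Yukawa
couplings, loops hold $Z$ near the origin with a mass far above $m_{3/2}$
\cite{CLP}. We therefore set $Z=0$ and keep $F_Z$.

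The messenger sector contains singlets $X$, $S$ and $E_j$
($j=1,\ldots,6$), a pair $\Psi,\bar\Psi$ in the ${\bf 5}+\bar{\bf 5}$ of
SU(5), and a pair $\Psi',\bar\Psi'$ in the ${\bf 10}+\overline{\bf 10}$:
\begin{gather}
 X\,(-1),\qquad S\,(+3),\qquad \Psi,\bar\Psi\,(-\tfrac32),\qquad
 \Psi',\bar\Psi',E_j\,(+\tfrac12),\nonumber\\
 W_{\rm mess}=\frac{X^3S}{M}+y\,S\Psi\bar\Psi+y'X\Psi'\bar\Psi'
 +\frac{y''}{2}XE_jE_j .
\label{Wmess}
\end{gather}
Here $M$ is of order $M_*$, and all couplings can be made positive by
rephasing the fields. The fields of the minimal SUSY standard model (MSSM)
are neutral. The mixed anomaly with SU(5) vanishes,
$1\cdot(-\frac32)+3\cdot\frac12=0$, and so does the sum of the charges,
$-1+3-15+10+3=0$.\footnote{
The remaining U(1)$_{\rm bulk}^3$ anomaly is moved to the hidden brane by
a bulk Chern--Simons term \cite{SS}. Since the U(1) is broken there, its
cubic and gravitational anomalies can be cancelled by Wess--Zumino terms
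proportional to $\ln\phi$. In the potential these only modify
$g_{\rm bulk}$, which will drop out.}

Two SUSY-breaking quantities reach this sector. One is the auxiliary field
$D$ of U(1)$_{\rm bulk}$. The other is the auxiliary field of the
conformal compensator $C=1+\theta^2F_C$. For now we treat them as
constants, with
\begin{equation}
 0<\epsilon\equiv|F_C|^2/D\ll1 .
\end{equation}
After $C$ is absorbed into the matter fields, only the first term of
Eq.~(\ref{Wmess}) depends on it, as $1/C$. The potential is therefore
\begin{equation}
 U_{\rm mess}=\sum_i\left|\frac{\partial W_{\rm mess}}{\partial\Phi_i}\right|^2
 +\left(F_C\frac{X^3S}{M}+{\rm h.c.}\right)+D\sum_iq_i|\Phi_i|^2 .
\label{Umess}
\end{equation}

Let $U(X,S)$ be this potential with all other fields set to zero, and put
$\sigma=|X|^4/(M^2D)$. It is quadratic in $S$, and its minimum at fixed
$X$ is
\begin{equation}
 S^\dagger=-\frac{F_CX^3}{MD\,(9\sigma+3)},\qquad
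 U=MD^{3/2}\sigma^{1/2}\left[\sigma-1-\frac{\epsilon\,\sigma}{9\sigma+3}\right].
\end{equation}
Stationarity in $\sigma$ requires
$3\sigma-1=\epsilon\,\sigma(\sigma+1)/(3\sigma+1)^2$. The slope of the
right-hand side is at most $\epsilon$, so there is a single root,
$3\sigma=1+\epsilon/9+O(\epsilon^2)$. It is the global minimum of
$U(X,S)$. Using $F_S^\dagger=-X^3/M$ and $F_X^\dagger=-3X^2S/M$, we find
\begin{equation}
 \frac{F_S}{S}=R\,F_C,\qquad
 R=\frac{9\sigma+3}{\epsilon}=\frac{6D}{|F_C|^2}+\frac13+O(\epsilon),\qquad
 \frac{F_X}{X}=\frac{\sigma F_C}{3\sigma+1}\simeq\frac{F_C}{6}.
\label{seesaw}
\end{equation}
The mass $M$ has cancelled, and $R$ is real. The leading terms agree with
Ref.~\cite{IS}.

The other fields stay at the origin. Expanding the squares in
Eq.~(\ref{Umess}) and dropping nonnegative terms gives
\begin{align}
 U_{\rm mess}\ge U(X,S)
 &+\Bigl(y^2|S|^2-\frac{y|X|^3}{M}-\frac32D\Bigr)
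   \bigl(|\Psi|^2+|\bar\Psi|^2\bigr)\nonumber\\
 &+y'|X|^2\Bigl(y'-\frac{3|S|}{M}\Bigr)
   \bigl(|\Psi'|^2+|\bar\Psi'|^2\bigr)\nonumber\\
 &+y''|X|^2\Bigl(y''-\frac{3|S|}{M}\Bigr)\sum_j|E_j|^2 .
\label{stab}
\end{align}
Define $\Lambda_{\rm mess}=|F_S/S|=R|F_C|$. Since $|S|\ll M$ and
$D\simeq\Lambda_{\rm mess}^2/(6R)$, all three coefficients are positive at
the vacuum if $y|S|>\Lambda_{\rm mess}\,[1+O(1/R)]$.

We now integrate out the messengers, taking
$y|S|\gg\Lambda_{\rm mess}$. The one-loop holomorphic coupling
$8\pi^2/g_a^2$ depends on the superfields through
$(b_a+4)\ln C-\ln S-3\ln X$, where $b_a=(33/5,1,-3)$. Its $F$ component
gives the gaugino masses, including anomaly mediation \cite{PR}:
\begin{equation}
 M_a=-\frac{\alpha_a}{4\pi}\Bigl(R-\frac72-b_a\Bigr)F_C .
\label{gaugino}
\end{equation}
The scalar masses at the scale $y|S|$ are those of minimal gauge mediation
\cite{GMSB},
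\begin{equation}
 m_{\tilde f}^2\simeq2\Lambda_{\rm mess}^2\sum_aC_a
 \Bigl(\frac{\alpha_a}{4\pi}\Bigr)^2 ,
\label{sfermion}
\end{equation}
with $C_a$ the quadratic Casimirs in SU(5) normalization.\footnote{
The $D$ term gives the messengers a supertrace, which also contributes
\cite{PT}. Because the mixed anomaly vanishes, its logarithm runs only
between the two messenger masses. The correction to Eq.~(\ref{sfermion})
is flavor blind and of relative order $R^{-1}\ln|y'X/yS|$, about one
percent below.}
A kinetic term $cH\bar H+{\rm h.c.}$, with $c$ of order one, becomes
$c\,(C^\dagger/C)H\bar H+{\rm h.c.}$ after the rescaling. It gives
\cite{GM,RS}
\begin{equation}
 \mu=c\,F_C^\dagger,\qquad B=F_C ,
\label{mu}
\end{equation}
where the potential contains $B\mu H\bar H+{\rm h.c.}$ Thus the ratios of
the soft masses to $\mu$ and $B$ are controlled by the one number
$D/|F_C|^2$.

Our central step is to compute this number in the brane world. The fifth
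dimension is $S^1/{\bf Z}_2$, with the DSB sector at $x^5=0$ and the
messenger and MSSM sectors at $x^5=L$. The bulk contains supergravity and
the vector multiplets of U(1)$_{\rm bulk}$ and SU($N$). On the hidden brane
we add one SU($N$) flavor $P,\bar P$, each of charge $+\frac12$, with the
mass term $\phi P\bar P$. Let $T$ be the radion, $\Re T=L$. The SU($N$)
coupling is $1/g_N^2=2\Re T/(g_N^{(5)})^2$, so gaugino condensation
generates
\begin{equation}
 w=A\,\phi^{1/N}e^{-aT},\qquad
 a=\frac{16\pi^2}{N(g_N^{(5)})^2},\qquad \ell=a\Re T .
\end{equation}
The U(1)$_{\rm bulk}$--SU($N$)$^2$ anomaly of $P,\bar P$ is cancelled by
the shift $T\to T+\omega/(Na)$, which also makes $w$ invariant.

The effective Lagrangian is
$\int d^4\theta\,C^\dagger C\,\Omega+(\int d^2\theta\,C^3W+{\rm h.c.})$
plus gauge kinetic terms, where
\begin{align}
 \Omega&=-3M_*^3(T+T^\dagger)+\xi V+f(x)+z(x)\,Z^\dagger e^{V/2}Z+f_O,
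 \qquad x=\phi^\dagger e^{-V}\phi,\nonumber\\
 W&=W_0+w+\kappa\,\phi^{1/2}Z+W_O .
\label{action}
\end{align}
The functions $f$ and $z$ are arbitrary, and $f_O$ and $W_O$ describe the
observable brane. Gauge invariance fixes
\begin{equation}
 \xi=\frac{3M_*^3}{Na}.
\label{xi}
\end{equation}
The shift of $T$ requires no new bulk interaction. In terms of the neutral
field $T'=T-\ln(\phi/M_*)/(Na)$, the first three terms of $\Omega$ are
$-3M_*^3(T'+T'^\dagger)+f(x)-\xi\ln(x/M_*^2)$. This is the standard
separated action \cite{LS} with a gauge-invariant function on the hidden
brane. In these variables the anomaly is cancelled by a $\ln\phi$ term in
the SU($N$) kinetic function on the same brane.

Although U(1)$_{\rm bulk}$ is broken at one end of the interval, its $D$
term is the same at both ends. For configurations constant in four
dimensions, the relevant terms are \cite{MP}
\begin{equation}
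 {\cal L}_5=\frac{1}{(g_{\rm bulk}^{(5)})^2}
 \Bigl(\frac12D^2+D\,\partial_5\Sigma\Bigr)
 -D\,\bigl[\delta(x^5)J_H+\delta(x^5-L)J_O\bigr].
\end{equation}
Here $\Sigma$ is the ${\bf Z}_2$-odd scalar of the vector multiplet, and
the sources follow from $\partial\Omega/\partial V$:
\begin{equation}
 J_H=\xi-j(x),\qquad j(x)\equiv xf'(x),\qquad J_O=\sum_iq_i|\Phi_i|^2 .
\end{equation}
The $\Sigma$ equation is $\partial_5D=0$. Integrating the $D$ equation
around the circle then gives $D=g_{\rm bulk}^2(J_H+J_O)$, with
$g_{\rm bulk}^2=(g_{\rm bulk}^{(5)})^2/2L$. The four-dimensional potential
$\frac12g_{\rm bulk}^2(J_H+J_O)^2$ therefore already includes the
Kaluza--Klein modes. We assume that $j(x)=\xi$ has a solution with
positive kinetic terms, $j'>0$ and $z>0$, and with $f/\xi$ of order one.
For minimal kinetic terms, $f=x$ and $z=1$, the solution is $x=\xi$.

We first solve the hidden sector with the observable fields set to zero.
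Its $F$ components appear in
\begin{align}
 {\cal L}_F={}&\Omega|F_C|^2+j'|F_\phi|^2+z|F_Z|^2
 +\Bigl[F_C^\dagger\bigl(-3M_*^3F_T+f'\phi^\dagger F_\phi\bigr)\nonumber\\
 &+3F_C(W_0+w)-awF_T+\frac{w}{N\phi}F_\phi+\kappa\phi^{1/2}F_Z
 +{\rm h.c.}\Bigr],
\end{align}
where now $\Omega=-2N\xi\ell+f$. The field $F_T$ is a Lagrange multiplier.
With Eq.~(\ref{xi}), it imposes
\begin{equation}
 w=-N\xi F_C^\dagger,\qquad\mbox{so that}\qquad
 \ell=\ln\frac{|A|\,x^{1/2N}}{N\xi\,|F_C|}.
\label{ell}
\end{equation}
We may thus use $F_C$ in place of $T$ as a coordinate. The coefficient of
$F_\phi$ becomes $F_C^\dagger(j-\xi)/\phi$. Eliminating $F_\phi$, $F_Z$
and $D$, we obtain
\begin{align}
 U_H={}&\bigl[2N\xi(\ell+3)-f\bigr]|F_C|^2-6\Re(F_CW_0)+U_0(x)\nonumber\\
 &+(j-\xi)^2\Bigl[\frac{g_{\rm bulk}^2}{2}+\frac{|F_C|^2}{xj'}\Bigr],
 \qquad\qquad U_0(x)=\frac{|\kappa|^2x^{1/2}}{z(x)} .
\label{UH}
\end{align}
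The Einstein-frame potential is $U_H$ times a positive function, so the
two have the same local minima at zero energy.

The last term of Eq.~(\ref{UH}) holds $j$ very close to $\xi$. In what
follows we drop corrections of relative order
$\ell D/(g_{\rm bulk}^2\xi)$, which is below $10^{-24}/g_{\rm bulk}^2$ in
our numerical example. The phase of $F_C$ adjusts to make $F_CW_0$
positive. Since $\partial\ell/\partial\ln|F_C|=-1$, the conditions
$\partial U_H/\partial|F_C|=0$ and $U_H=0$ read
\begin{equation}
 3|W_0|=\bigl[N\xi(2\ell+5)-f\bigr]|F_C|,\qquad
 U_0=\bigl[N\xi(2\ell+4)-f\bigr]|F_C|^2 .
\label{vac}
\end{equation}
The second equation determines $|F_C|$, and hence $L$, from the DSB scale.
The first gives the tuned value of $W_0$.

It remains to vary $x$ at fixed $F_C$. By Eq.~(\ref{ell}), the derivative
of the first bracket in Eq.~(\ref{UH}) is $(\xi-j)/x$, which is
negligible. We are left with $U_0'=g_{\rm bulk}^2(\xi-j)j'=Dj'$. Combining
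this with Eq.~(\ref{vac}) gives
\begin{equation}
 \frac{D}{|F_C|^2}=\eta\Bigl[2N(\ell+2)-\frac f\xi\Bigr],\qquad
 \eta\equiv\frac{d\ln U_0}{d\ln j}
 =\frac{\frac12-xz'/z}{1+xf''/f'} .
\label{D}
\end{equation}
The coupling $g_{\rm bulk}$ has dropped out, and $\kappa$ and $A$ enter
only through the logarithm $\ell$.\footnote{
We take $\eta>0$. If $\eta<0$, one reverses all charges in
Eq.~(\ref{Wmess}) and replaces $\eta$ by $|\eta|$. The two-loop masses
used in Ref.~\cite{NY} are now suppressed by the U(1) gauge boson mass
$m_V$. They are of order $(\alpha_{\rm bulk}/4\pi)^2|F_Z|^2/m_V^2$ and are
small compared with $D$.}

This solution is a local minimum. The second derivatives of $U_H$ with
respect to $|F_C|$, $\arg F_C$ and $x$ are $2[N\xi(2\ell+3)-f]$,
$6|F_CW_0|$ and $g_{\rm bulk}^2j'^2$. All are positive, the mixed
derivatives are negligible, and the phase of $\phi$ is eaten.

When the observable fields are restored, $j$ moves to $\xi+J_O$, and the
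energy changes by $(U_0'/j')J_O=DJ_O$. This is the last term of
Eq.~(\ref{Umess}). The resulting changes of $D$ and $F_C$ are of relative
order $|X|^2/\xi\sim10^{-13}$, which justifies treating them as constants.
Finally, $M_G^2=-\Omega/3$, and Eqs.~(\ref{ell}) and (\ref{vac}) give
\begin{equation}
 m_{3/2}=\frac{|W_0+w|}{M_G^2}
 =\frac{2N(\ell+1)-f/\xi}{2N\ell-f/\xi}\,|F_C| .
\label{m32}
\end{equation}

Equations (\ref{seesaw}), (\ref{D}) and (\ref{m32}) yield
Eq.~(\ref{main}). Inserting $N\ell=8\pi^2/g_N^2$ into Eq.~(\ref{gaugino})
then yields Eq.~(\ref{main2}). For minimal kinetic terms the subleading
terms are also explicit:
\begin{equation}
 R=6N(\ell+2)-\frac83,\qquad
 \frac{\Lambda_{\rm mess}}{m_{3/2}}=R\,\frac{2N\ell-1}{2N(\ell+1)-1}.
\label{minimal}
\end{equation}

The size of the extra dimension follows from the same equations. With
$|A|x^{1/2N}\sim NM_*^3$, Eq.~(\ref{ell}) gives
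$\ell\simeq\ln(Na/3m_{3/2})$. Up to a numerical factor, $a$ is the energy
at which the five-dimensional SU($N$) theory becomes strongly coupled, so
its natural value is $a\sim M_*$. As an example, take $a=M_*$, $N=3$ and
$m_{3/2}=3~\TEV$. Using $L=\ell/a$ and $M_G^2\simeq2M_*^3L$, we find
\begin{equation}
 M_*L=\ell\simeq32,\qquad M_*\simeq3\times10^{17}~\GEV,\qquad
 L^{-1}\simeq10^{16}~\GEV .
\end{equation}
Flavor violation from bulk states of mass $M_*$ is suppressed by
$e^{-M_*L}\sim m_{3/2}/M_*$.\footnote{
Such states could also induce exponentially small superpotential terms
like $\phi^3S$. We exclude them by imposing the discrete symmetry
$\Phi_i\to e^{i\pi q_i/2}\Phi_i$ on the observable fields alone.}
The large separation needed to avoid FCNC's is thus a consequence of the
smallness of SUSY breaking.

For minimal kinetic terms, Eq.~(\ref{minimal}) with $\ell=32$ gives
$\Lambda_{\rm mess}/m_{3/2}\simeq390$, $590$ and $990$ for $N=2$, $3$ and
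$5$. With $N=3$ and $g_a^2\simeq(0.22,\,0.41,\,1.0)$ at a few TeV,
\begin{equation}
 |M_1|:|M_2|:|M_3|:|B|:|\mu|:m_{3/2}\simeq0.8:1.5:3.7:1:|c|:1 .
\end{equation}
If $m_{3/2}$ is varied from $10^2$ to $10^6~\GEV$, the ratio
$\Lambda_{\rm mess}/m_{3/2}$ changes by a factor of about $1.3$. In
Eq.~(\ref{old}) it changes by a factor of $100$. The precise coefficient
is not protected: since $\xi\sim M_*^2$, higher-dimensional operators on
the hidden brane can change $\eta$ by a factor of order one. The
enhancement by $N\ell$ and the independence of $\alpha_{\rm bulk}$ hold
for any $f$ and $z$ with $\eta\neq0$.

We add four remarks. First, the model has no SUSY CP problem. Since $D$ is
real, $R$ is real. By Eqs.~(\ref{gaugino}) and (\ref{mu}), the $M_a$, $B$
and the radiatively induced $A$ terms are all real multiples of $F_C$. An
$R$ rotation removes their common phase, and a Peccei--Quinn rotation
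removes that of $\mu$. No CP symmetry has been assumed for $c$, $A$,
$\kappa$ or $W_0$.

Second, the Yukawa coupling $y$ must lie in a window, inside which the
spectrum depends on it only weakly. The $\Psi$ loop adds
$\gamma|F_S|^2\ln|S|^2$ to the potential, where $\gamma=5y^2/16\pi^2$
\cite{Kitano}. Let $S_0$ be the tree-level value of $|S|$. At leading
order in $\epsilon$ and $\gamma$, the potential for $|S|$ is
$6D(|S|^2-2S_0|S|)+\gamma|F_S|^2\ln|S|^2$, with $|F_S|^2=6RDS_0^2$. Its
local minimum is at
\begin{equation}
 |S|=\frac{S_0}{2}\left(1+\sqrt{1-4\gamma R}\right).
\end{equation}
Whenever this minimum exists, the loop raises $\Lambda_{\rm mess}$ by less
than a factor of two and leaves its phase unchanged. In the above example
with $M=M_*$ we have $D\simeq8.6\times10^8~\GEV^2$,
$|X|\simeq7.1\times10^{10}~\GEV$, $S_0\simeq6.8\times10^8~\GEV$ and
$\Lambda_{\rm mess}\simeq1.8\times10^6~\GEV$. The conditions
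$y|S|>\Lambda_{\rm mess}$ and $4\gamma R<1$ give
$0.003\lesssim y\lesssim0.11$. At $y=0.05$ the correction is $5\%$.

Third, our messenger vacuum is metastable, unlike that of Ref.~\cite{NY}.
The energy is lower along $S=0$, $y\Psi\bar\Psi=-X^3/M$. We can bound the
decay rate in the tree-level potential (\ref{Umess}). For canonical
complex fields, the bounce action is at least $24/\lambda_{\rm cr}$, where
$\lambda_{\rm cr}=\max(-\Delta U/|\delta\Phi|^4)$ and $\Delta U$ and
$\delta\Phi$ are measured from the false vacuum \cite{ST}. Suppose
$yS_0\ge5\Lambda_{\rm mess}$, which means $y\gtrsim0.013$ in the example.
Then Eq.~(\ref{stab}) gives $\Delta U\ge0$ for $|\delta\Phi|\le S_0/2$. For
larger $|\delta\Phi|$, we write
$X^3S/M=S\,\partial_SW_{\rm mess}-\Psi\,\partial_\Psi W_{\rm mess}$ and
complete the squares in Eq.~(\ref{Umess}). As $U_{\rm mess}<0$ in the
vacuum,
\begin{equation}
 \Delta U\ge U_{\rm mess}\ge
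 D\sum_iq_i|\Phi_i|^2-|F_C|^2\bigl(|S|^2+|\Psi|^2\bigr)
 \ge-2D\sum_i|\Phi_i|^2 .
\end{equation}
It follows that
\begin{equation}
 \lambda_{\rm cr}\le\frac{2D\,(|\vev{\Phi}|+S_0/2)^2}{(S_0/2)^4}
 \simeq7\times10^{-4}.
\end{equation}
The bounce action exceeds $3\times10^4$, far above the value of about
$400$ required by the age of the universe.

Fourth, the large $D$ term causes no flavor violation. The MSSM fields are
neutral, and operators that couple them to $\partial_5V$ give masses
proportional to $\partial_5D=0$. A kinetic mixing $\chi$ with hypercharge
$Y$, normalized like $1/g^2$, would add flavor-blind squared masses of
size $\chi g_Y^2YD$. We assume $|\chi|\lesssim10^{-2}$, so that
Eq.~(\ref{sfermion}) dominates. The mixing vanishes in the limit of
unbroken SU(5). Messenger loops do not generate it, because the two
members of each pair have equal $q$ and opposite $Y$ \cite{DMPR}.

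In summary, a bulk U(1) messenger needs neither a small gauge coupling nor
a radius matched by hand to the SUSY-breaking scale. Once the radion
cancels its anomaly, the gauge-mediated masses, $\mu$ and $B$ are all of
order $m_{3/2}$ and are free of flavor and CP violation. The overall scale
is still set by the DSB sector, and it can be raised to meet collider
limits with little change in these ratios. We have not attempted a fit of
the Higgs boson mass or a study of the cosmology. The latter must take
account of the unstable gravitino, the radion, the stable messengers of
mass $y|S|$, and the Goldstone boson from the phase of $X$.

\end{document}
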